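\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\var{{\sf var}}
\newcommand\cube{\{-1,1\}^n}
\newcommand\norm[1]{\| #1 \|}
\newcommand\eps{\varepsilon}

\title{Isoperimetry and Juntas from a Single Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of one lower bound on the influences of a Boolean function outside a given set of coordinates. Together with the triangle inequality, it yields each of the following in a few lines:
\begin{enumerate}
\item The isoperimetric inequalities of Talagrand and of Eldan and Gross, simultaneously and with no case analysis.
\item The theorem of Eldan, Kindler, Lifshitz and Minzer that a bounded $p$th moment of the sensitivity, for $p>1/2$, forces closeness to a junta, with the optimal junta size.
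\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Boundaries and Influences on the Hypercube}
Let $f\colon\cube\to\{-1,1\}$. An edge of the hypercube is \emph{sensitive} if $f$ differs on its endpoints. The \emph{sensitivity} $s_f(x)$ counts the sensitive edges at $x$, and the \emph{influence} $I_i[f]$ is the fraction of edges in direction $i$ that are sensitive. We write $M[f]=\sum_i I_i[f]^2$. The point $x$ is always uniform, and logarithms are in base $2$. Passing to $\{0,1\}$-valued functions divides the variance by $4$ and leaves sensitivities and influences unchanged.

The mean of $s_f$ measures the edge boundary of $f$. Kahn, Kalai and Linial~\cite{KKL} showed that it must be large when all influences are small, and Friedgut~\cite{Fri} showed that when it is bounded, $f$ essentially depends on boundedly many coordinates. Talagrand~\cite{Tal93} proved an isoperimetric inequality for the smaller quantity $\E[\sqrt{s_f}]$, and later conjectured~\cite{Tal97} a bound for it that contains the KKL theorem. Eldan and Gross~\cite{EG} proved the conjecture by stochastic analysis.

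Eldan, Kindler, Lifshitz and Minzer~\cite{EKLM} reproved both inequalities using random restrictions and a theorem of Keller and Kindler~\cite{KK}. By a separate and much longer argument, they extended Friedgut's theorem to $\E[s_f^p]$ for every $p>1/2$. Other proofs of the Eldan--Gross inequality are due to van Handel~\cite{Ros}, Beltran, Ivanisvili and Madrid~\cite{BIM}, and Ivanisvili and Zhang~\cite{IZ}. The method has recently been carried to the quantum cube by Chang and Li~\cite{CL}, and to measures satisfying curvature conditions by Chen, Chen and Zhang~\cite{CCZ}.

\subsection{Our Results}
We derive the three main theorems of~\cite{EKLM} from a common source, with explicit constants. The first two are the isoperimetric inequalities, whose classical case is $p=1/2$.

\begin{thm}[Talagrand]\label{thm:tal}
For every non-constant $f\colon\cube\to\{-1,1\}$ and $p\in[1/2,1]$,
\[
\E[s_f^p]\geq \frac{\var(f)}{200}\left(\log\frac{4}{\var(f)}\right)^p.
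\]
\end{thm}

\begin{thm}[Eldan--Gross]\label{thm:eg}
For every non-constant $f\colon\cube\to\{-1,1\}$ and $p\in[1/2,1]$,
\[
\E[s_f^p]\geq \frac{\var(f)}{200}\left(\log\left(1+\frac{1}{M[f]}\right)\right)^p.
\]
\end{thm}

For the third, say that $f$ is \emph{$\eps$-close to a $k$-junta} if $\Pr[f\neq g]\leq\eps$ for some Boolean function $g$ that depends on at most $k$ coordinates.

\begin{thm}[Eldan--Kindler--Lifshitz--Minzer]\label{thm:junta}
Let $p\in(1/2,1]$ and $A,\eps>0$. Every $f\colon\cube\to\{-1,1\}$ with $\E[s_f^p]\leq A$ is $\eps$-close to a $k$-junta, where
\[
\log k=\frac{12}{2p-1}\left(\frac{8A}{\eps}\right)^{1/p}.
\]
\end{thm}
For $p\geq 1/2+\eta$ this is~\cite[Theorem 1.5]{EKLM} with $C(\eta)=384/\eta$. All three theorems remain true, up to a factor $2$ in the moment, for Talagrand's one-sided sensitivity and for the edge-colored sensitivities of~\cite{EKLM}; see Section~\ref{sec:robust}.

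The common source concerns what is left of $f$ outside a set $J\subseteq[n]$. Put
\[
v_J=\norm{f-\E[f\mid x_J]}_2^2,\qquad M_J=\sum_{i\notin J}I_i[f]^2,
\]
so that $v_\emptyset=\var(f)$ and $M_\emptyset=M[f]$.

\begin{thm}\label{thm:main}
Let $p\in[1/2,1]$ and let $f\colon\cube\to\{-1,1\}$ satisfy $\E[s_f^p]\leq A$. If $v_J\geq\eps>0$, then
\[
M_J\geq 2^{-10d}\eps,\qquad\text{where } d=(8A/\eps)^{1/p}.
\]
\end{thm}

\subsection{Proof Overview}
Theorem~\ref{thm:main} is a lower bound on influences. It holds because the moment bound confines half of the weight $v_J$ to degrees below $d$ (Lemma~\ref{lem:high}), and weight in low degrees requires large influences (Lemma~\ref{lem:low}).

The same moment also bounds the influences from \emph{above}: their $\ell_{1/p}$ norm is at most $A$ (Lemma~\ref{lem:norm}). We obtain everything by comparing the two bounds. For $J=\emptyset$ and $\eps=\var(f)$ they read
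\[
2^{-10d}\,\var(f)\leq M[f]\leq d^{2p}\,\var(f)^2/64 .
\]
One side is linear in the variance and the other is quadratic, so $\var(f)$ and $M[f]$ are both at least $2^{-O(d)}$. These are Theorems~\ref{thm:tal} and~\ref{thm:eg}. When $p>1/2$, the norm $\ell_{1/p}$ is stronger than $\ell_2$, so removing the few largest influences makes $M_J$ tiny. This is Theorem~\ref{thm:junta}.

\paragraph{Relation to earlier proofs.}
The split into high and low degrees is common to the short proofs cited above, and the three lemmas have clear precedents. Lemma~\ref{lem:high} is~\cite[Lemma 3.7]{EKLM}. We prove it by the smoothing argument of Ledoux~\cite{Led}; see~\cite{Ros,CL} for versions on the cube. For $J=\emptyset$, Lemma~\ref{lem:low} is a form of the quantitative Benjamini--Kalai--Schramm theorem~\cite{BKS,KK} at one fixed noise rate. Its proof applies hypercontractivity to smoothed derivatives, as in Cordero-Erausquin and Ledoux~\cite{CEL} and Bouyrie~\cite{Bou}, and sums only over $i\notin J$, as in Friedgut~\cite{Fri}. Lemma~\ref{lem:norm} is Minkowski's inequality, which appears in related roles in~\cite{EKLM,CE}.

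Our contribution is the comparison described above, and the reduction in tools that it allows.
\begin{itemize}
\item The proofs of Theorem~\ref{thm:eg} in~\cite{EKLM,BIM,IZ,CL} need Theorem~\ref{thm:tal} as a separate input, to handle small variance. Here that case never arises, and Theorem~\ref{thm:tal} is an output.
\item The arguments of~\cite{Ros,IZ} use a martingale decomposition and hypercontractivity with an exponent tending to $2$, and~\cite{IZ} also uses an isoperimetric inequality of Bobkov and G\"otze. We need only Bessel's inequality, H\"older's inequality and a fourth moment bound, whose short proof is included.
\item The only previous proof of Theorem~\ref{thm:junta} that we know of is~\cite[Section 4]{EKLM}. It uses noisy influences, a dyadic decomposition, three families of two-rate noise operators, random restrictions and a bootstrapping step. Here it takes one paragraph, and the junta consists of the most influential coordinates.
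\end{itemize}

\section{Preliminaries}

\subsection{Fourier Expansion, Derivatives and Noise}
We use the standard notation of~\cite{OD}. A function $h\colon\cube\to\mathbb{R}$ expands as $h=\sum_S\widehat h(S)\chi_S$ in the orthonormal basis $\chi_S(x)=\prod_{i\in S}x_i$, and $\norm{h}_q=\E[|h|^q]^{1/q}$. By Parseval's identity, $v_J=\sum_{S\not\subseteq J}\widehat f(S)^2$.

The \emph{derivative} $\partial_ih$ is defined by writing $h=u+x_i\partial_ih$, where neither $u$ nor $\partial_ih$ depends on $x_i$. Thus $\partial_ih=\sum_{S\ni i}\widehat h(S)\chi_{S\setminus\{i\}}$. For Boolean $f$, the function $|\partial_if(x)|$ is the indicator that the edge at $x$ in direction $i$ is sensitive. Hence $\norm{\partial_if}_1=I_i[f]$, and exactly $s_f(x)$ of the numbers $\partial_if(x)$ are non-zero.

For $\rho\in[0,1]$, the \emph{noise operator} is $T_\rho h(x)=\E_y[h(y)]$, where the bits $y_i\in\{-1,1\}$ are independent with means $\rho x_i$. It satisfies $T_\rho\chi_S=\rho^{|S|}\chi_S$, and it does not increase the $L_1$ or $L_\infty$ norm.

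\subsection{The Fourth Moment Bound}
We recall Bonami's inequality~\cite{Bon} with its textbook proof~\cite[Chapter 9]{OD}.

\begin{lemma}\label{lem:bonami}
For every $h\colon\cube\to\mathbb{R}$ we have $\norm{T_{1/\sqrt3}h}_4\leq\norm{h}_2$.
\end{lemma}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. Write $T=T_{1/\sqrt3}$ and $h=u+x_nw$ with $w=\partial_nh$, so that $Th=Tu+x_nTw/\sqrt3$. By Cauchy--Schwarz and the induction hypothesis,
\[
\E[(Th)^4]=\E\left[(Tu)^4+2(Tu)^2(Tw)^2+\tfrac19(Tw)^4\right]\leq\left(\norm{u}_2^2+\norm{w}_2^2\right)^2=\norm{h}_2^4.\qedhere
\]
\end{proof}

\section{The Isoperimetric Inequalities}\label{sec:iso}
Throughout this section, $f\colon\cube\to\{-1,1\}$, $p\in[1/2,1]$ and $\E[s_f^p]\leq A$. We first bound the weight of $f$ in high degrees.

\begin{lemma}\label{lem:high}
For every real $d>0$ we have $\sum_{|S|\geq d}\widehat f(S)^2\leq 4Ad^{-p}$.
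\end{lemma}
\begin{proof}
The case $d<1$ follows from the case $d=1$, so let $d\geq1$. Fix $x$ and $\rho\in[0,1)$, and draw $y$ as in the definition of $T_\rho$. The random variables $\xi_i=(y_i-\rho x_i)/\sqrt{1-\rho^2}$ are orthonormal. Writing $f(y)=u(y)+y_i\partial_if(y)$ and using independence gives $\E_y[f(y)\xi_i]=\sqrt{1-\rho^2}\,T_\rho\partial_if(x)$. Since $f^2=1$, Bessel's inequality yields
\[
\sum_i\big(T_\rho\partial_if(x)\big)^2\leq\frac1{1-\rho^2}\leq\frac{1}{1-\rho}.
\]
Also $|T_\rho\partial_if(x)|\leq1$. So for any set $D$ of $s$ coordinates,
\begin{equation}\label{eq:point}
\sum_{i\in D}|T_\rho\partial_if(x)|\leq\min\left(s,\sqrt{\frac{s}{1-\rho}}\right)\leq s^p(1-\rho)^{p-1},
\end{equation}
where we bounded the minimum by the geometric mean with weights $2p-1$ and $2-2p$. Take $D$ to be the set of sensitive directions at $x$ and average over $x$:
\begin{equation}\label{eq:deriv}
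\sum_{S\neq\emptyset}|S|\rho^{|S|-1}\widehat f(S)^2=\sum_i\E[\partial_if\cdot T_\rho\partial_if]\leq A(1-\rho)^{p-1}.
\end{equation}
Integrating over $1-1/d\leq\rho<1$ gives
\[
\sum_{S\neq\emptyset}\left(1-(1-1/d)^{|S|}\right)\widehat f(S)^2\leq \frac{Ad^{-p}}{p}\leq 2Ad^{-p}.
\]
The coefficients on the left are non-negative, and are at least $1-1/e>1/2$ when $|S|\geq d$.
\end{proof}

Next we bound the weight in low degrees.

\begin{lemma}\label{lem:low}
For every $J\subseteq[n]$ we have $\sum_{S\not\subseteq J}9^{1-|S|}\widehat f(S)^2\leq M_J^{1/3}v_J^{2/3}$.
\end{lemma}
\begin{proof}
Let $h_i=T_{1/\sqrt3}\partial_if$ and $g_i=T_{1/\sqrt3}h_i$. Since $k3^{1-k}\leq1$ for all integers $k\geq1$,
\[
\sum_{i\notin J}\norm{h_i}_2^2=\sum_{S\not\subseteq J}|S\setminus J|\,3^{1-|S|}\widehat f(S)^2\leq v_J.
\]
We have $\norm{g_i}_1\leq I_i[f]$, and $\norm{g_i}_4\leq\norm{h_i}_2$ by Lemma~\ref{lem:bonami}. Applying H\"older's inequality, first over $x$ and then over $i$,
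\[
\sum_{S\not\subseteq J}9^{1-|S|}\widehat f(S)^2
\leq\sum_{i\notin J}\norm{g_i}_2^2
\leq\sum_{i\notin J}\norm{g_i}_1^{2/3}\norm{g_i}_4^{4/3}
\leq\sum_{i\notin J}I_i[f]^{2/3}\norm{h_i}_2^{4/3}
\leq M_J^{1/3}v_J^{2/3}.\qedhere
\]
\end{proof}

The last lemma bounds the influences from above.

\begin{lemma}\label{lem:norm}
We have $\sum_iI_i[f]^{1/p}\leq A^{1/p}$. In particular, $M[f]\leq A^2$.
\end{lemma}
\begin{proof}
The vector $(|\partial_if(x)|)_{i\in[n]}$ has $\ell_{1/p}$ norm $s_f(x)^p$, and its mean is the vector of influences. The triangle inequality gives the first claim. The second follows because $1/p\leq2$, so the $\ell_2$ norm is at most the $\ell_{1/p}$ norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:high} and the choice of $d$, the sets of size at least $d$ carry Fourier weight at most $\eps/2\leq v_J/2$. Hence the sets $S\not\subseteq J$ with $|S|<d$ carry weight at least $v_J/2$, and Lemma~\ref{lem:low} gives
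\[
9^{1-d}\,v_J/2\leq M_J^{1/3}v_J^{2/3}.
\]
Therefore $M_J\geq729^{-d}v_J\geq2^{-10d}\eps$.\qed

\subsection{Proof of Theorems~\ref{thm:tal} and~\ref{thm:eg}}
Take $A=\E[s_f^p]$ and $V=\var(f)\in(0,1]$, and define $d>0$ by $A=Vd^p/8$. Theorem~\ref{thm:main} with $J=\emptyset$ and $\eps=V$, followed by Lemma~\ref{lem:norm} and $d^p\leq\max(1,d)\leq 2^d$, gives
\[
2^{-10d}\,V\leq M[f]\leq A^2\leq 2^{2d}\,V^2/64.
\]
Comparing the two ends, and then substituting into the first inequality, we get
\[
V\geq64\cdot2^{-12d}\qquad\text{and}\qquad M[f]\geq64\cdot2^{-22d}.
\]
The former gives $\log(4/V)\leq12d$, and also $d\geq1/2$. The latter then gives $1+1/M[f]\leq2^{22d}$. So if $L$ is either $\log(4/V)$ or $\log(1+1/M[f])$, then $d\geq L/22$, and $A=Vd^p/8\geq VL^p/176$.\qed

\subsection{One-Sided and Colored Sensitivity}\label{sec:robust}
Assign each sensitive edge to one of its endpoints in an arbitrary way, and let $D(x)$ be the set of directions of the edges assigned to $x$. Always choosing the endpoint where $f=1$ gives Talagrand's one-sided sensitivity. Given a red--blue coloring of the edges, sending red edges to the endpoint where $f=1$ and blue edges to the other endpoint makes $\E[\sqrt{|D(x)|}]$ the colored boundary of~\cite{EKLM}.

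We claim that Theorems~\ref{thm:tal}--\ref{thm:main} hold with $2\E[|D(x)|^p]$ in place of $\E[s_f^p]$. The moment enters their proofs only through~\eqref{eq:deriv} and Lemma~\ref{lem:norm}, so it suffices to check these two when $2\E[|D(x)|^p]\leq A$. If $h$ does not depend on $x_i$, then $\partial_if\cdot h$ is constant on each edge in direction $i$ and vanishes on the insensitive ones. Hence
\[
\E[\partial_if\cdot h]=2\E[1_{i\in D(x)}\,\partial_if\cdot h].
\]
With $h=T_\rho\partial_if$, this and~\eqref{eq:point} give~\eqref{eq:deriv}. With $h=\partial_if$, it shows that the vector of influences is twice the mean of the indicator vector of $D(x)$, which gives Lemma~\ref{lem:norm}.

\section{The Junta Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
We may assume that $\eps<1$. Put $q=1/p<2$ and $d=(8A/\eps)^q$, and define
\[
\delta=2^{-11d/(2-q)},\qquad J=\{i: I_i[f]\geq\delta\eps\}.
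\]
Lemma~\ref{lem:norm} gives $\sum_i(I_i[f]/\eps)^q\leq d<2^d$. As $q/(2-q)=1/(2p-1)\geq1$, it follows that
\[
|J|\leq 2^d\delta^{-q}\leq2^{12d/(2p-1)}
\qquad\text{and}\qquad
M_J\leq\eps^2\delta^{2-q}\,2^d<2^{-10d}\eps.
\]
By Theorem~\ref{thm:main}, we must have $v_J<\eps$. Let $g$ be the sign of $\E[f\mid x_J]$, with ties resolved as $1$. Then $g$ depends only on $x_J$, and $|f-\E[f\mid x_J]|\geq1$ wherever $g\neq f$. Thus $\Pr[f\neq g]\leq v_J<\eps$.
\end{proof}

\begin{remark}
The tribes function shows that the power $1/p$ of $A$ is optimal~\cite{EKLM}. The factor $1/(2p-1)$ is needed as well. Majority on an odd number $n$ of bits has $s_f\neq0$ with probability $O(n^{-1/2})$, so $\E[s_f^p]=O(1)$ for $n$ of order $2^{1/(2p-1)}$. Each of its degree one coefficients has order $n^{-1/2}$, so it is at constant distance from every $(n/2)$-junta.
\end{remark}

\end{document}
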